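\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\VB}{\mathsf{VB}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\newcommand{\ko}{\Bbbk}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\kl}{\mathcal{L}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\title{Simple vector bundles on plane cubics via Serre duality}
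\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodnarchuk, Drozd and Greuel extended Atiyah's classification of simple
vector bundles from elliptic curves to all reduced plane cubics. We give
a short proof of their theorem. It rests on Serre duality and the
Riemann--Roch formula, and it treats all cubics at once, in any
characteristic. The main point is that every simple bundle of nonnegative
multidegree and slope greater than one is generated by its global sections.
\end{abstract}

\maketitle

\section{Introduction}

Vector bundles on curves of genus one occur in the study of elliptic
fibrations \cite{FMW}, and the simple ones give rise to solutions of the
Yang--Baxter equations \cite{Pol,BK12}. In both settings the curve is
allowed to degenerate. The category of all vector bundles is sensitive to
this: it is tame on a nodal cubic and wild on a cuspidal one \cite{DG}.
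The \emph{simple} bundles, those with only scalar endomorphisms, behave in
the same way on every reduced cubic. The purpose of this article is to
prove this fact by an argument in which the type of the singularities
plays no part.

Let $\ko$ be an algebraically closed field. The model for the
classification is the smooth case.

\begin{theorem}[\cite{Ati}]
On an elliptic curve over $\ko$, a simple vector bundle of rank $r$ with
determinant $\kl$ exists if and only if $\gcd(r,\deg\kl)=1$, and it is then
unique up to isomorphism.
\end{theorem}

A singular reduced plane cubic has $N\le 3$ irreducible components and
belongs to one of the six Kodaira types in Table~\ref{tab}.

\begin{table}[ht]
\begin{tabular}{|c|ll|ll|}
\hline
$N$ & \multicolumn{2}{c|}{Kodaira cycles}
    & \multicolumn{2}{c|}{other Kodaira fibers}\\
\hline
1 & I$_1$: & nodal cubic & II: & cuspidal cubic\\
2 & I$_2$: & conic and secant line & III: & conic and tangent line\\
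3 & I$_3$: & triangle & IV: & three concurrent lines\\
\hline
\end{tabular}
\medskip
\caption{}\label{tab}
\end{table}

Let $E$ be a reduced plane cubic over $\ko$, smooth or singular, with
components $E_1,\dots,E_N$. We use the following notation.
\begin{itemize}
\item A vector bundle $\ee$ has rank $r$, \emph{multidegree}
$\dd=(d_1,\dots,d_N)$, where $d_i=\deg(\ee|_{E_i})$, and \emph{degree}
$d=d_1+\dots+d_N$. We write $\dd\ge0$ if all $d_i\geq 0$.
\item $\VB^s_E(r,\dd)$ is the set of isomorphism classes of simple bundles
of rank $r\geq1$ and multidegree $\dd$.
\item $\Pic^{\dd}(E)$ is the set of isomorphism classes of line bundles of
multidegree $\dd$, and $J=\Pic^{(0,\dots,0)}(E)$ is the Jacobian.
\end{itemize}
The result to be proved is the main theorem of Bodnarchuk, Drozd and Greuel.

\begin{theorem}[{\cite[Theorem 1.2]{BDG}}]\label{main}
Let $E$ be a reduced plane cubic.
\begin{itemize}
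\item[(i)] The set $\VB^s_E(r,\dd)$ is empty unless $\gcd(r,d)=1$.
If $\gcd(r,d)=1$, then
$\det\colon\VB^s_E(r,\dd)\to\Pic^{\dd}(E)$ is bijective.
\item[(ii)] Let $\gcd(r,d)=1$, and let $J$ act on $\VB^s_E(r,\dd)$ by tensor
product. Every stabilizer equals the $r$-torsion subgroup $J[r]$, and the
orbits are in bijection with $J/rJ$. In particular, if $r\neq0$ in $\ko$,
the action is transitive, with stabilizer $\mathbb Z/r\mathbb Z$ for a
Kodaira cycle and trivial stabilizer for the types \textup{II, III, IV}.
\end{itemize}
\end{theorem}

In \cite{BDG} the last assertion of (ii) is stated without a condition on
the characteristic. The condition is necessary; see Remark~\ref{charp}.
Our proof also produces a family of simple bundles on
$E\times\Pic^{\dd}(E)$ containing each element of $\VB^s_E(r,\dd)$ exactly
once. It does not produce the canonical matrix forms found in \cite{BDG}.

Like Atiyah, we lower the rank by a Euclidean algorithm. Serre duality
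gives an inequality for the quotients of a simple bundle
(Lemma~\ref{quot}). This inequality forces a simple bundle with $\dd\ge0$
and $d\ge r\ge2$ to be globally generated (Proposition~\ref{gen}). If $d=r$,
that is impossible. If $d>r$, the dual of the kernel of the evaluation map
is a simple bundle of rank $d-r$, from which the original bundle can be
recovered. After twisting and dualizing one can always assume $\dd\geq0$ and
$r\le d<2r$, so the rank drops.

The proof in \cite{BDG} passes to the normalization, obtains a matrix
problem for each curve in Table~\ref{tab}, and solves these problems by
automata of reductions of boxes; see also \cite{BD10}. The nodal and
cuspidal cubics had been treated in \cite{Bur} and \cite{BD03}. On
irreducible curves one can use Fourier--Mukai transforms instead
\cite{HP,BK06}. For Kodaira cycles, Opper \cite{Opp} gave another proof by
means of gentle algebras and loops on a punctured torus.

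The work closest to ours is a recent preprint of Peng \cite{Pen}. Among
other results, it shows that a Quot scheme of bundles with fixed determinant
is irreducible, and that its general point has an endomorphism algebra of
dimension $\gcd(r,d)$. Part (i) can be deduced from this by counting
dimensions. Peng lowers the rank by evaluation kernels and universal
extensions, and the count of residues that we use in Section~\ref{sec_red}
already appears there. That reduction takes place on an open subset of the
Quot scheme, whose complement has to be controlled. The terminal case
$r=\gcd(r,d)\geq2$ is then analyzed separately for smooth curves, for cycles
and for the remaining types. Our contribution is Proposition~\ref{gen}.
It applies to \emph{every} simple bundle in the relevant range, and it
excludes the terminal case as well. As a result we need no parameter
spaces, no splitting types and no distinction between the curves. Atiyah's
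theorem is reproved along the way.

Two further ingredients are adapted from known arguments. Lemma~\ref{quot}
carries over to reducible curves the proof that a simple bundle on an
irreducible curve of genus one is stable, cf.\ \cite{HP,BK06}. The kernel of
the evaluation map is, up to shift, the spherical twist by $\oo_E$ of Seidel
and Thomas \cite{ST}. We prove directly what we need about both.

\subsection*{Organization of the material}
Section~\ref{sec_gen} recalls the standard facts that we use. In
Section~\ref{sec_simple} we derive global generation from simplicity, and in
Section~\ref{sec_red} we deduce part (i) of the theorem.
Section~\ref{sec_exam} contains an example and two remarks.
In Section~\ref{sec_prop} we prove part (ii) and discuss morphisms and
families.

\section{General facts}\label{sec_gen}

All sheaves are coherent. We write $\oo=\oo_E$ and
$\ff^\vee=\mathcal{H}om(\ff,\oo)$, and we denote the dual of a vector space
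$H$ by $H^*$.

\subsection*{Serre duality}
For a plane cubic, $H^0(\oo)=\ko$ and the dualizing sheaf is trivial.
Hence $H^1(\ff)^*\cong\Hom(\ff,\oo)$ for every sheaf $\ff$
\cite[III.7]{Har}. In particular $\chi(\oo)=0$, and for a vector bundle $\ee$
\begin{equation}\label{SD}
H^1(\ee^\vee\otimes\ff)^*\cong\Hom(\ff,\ee).
\end{equation}

\subsection*{Riemann--Roch formula}
Let $r_i(\ff)$ be the rank of $\ff$ at the generic point of $E_i$. If $\ee$
is a vector bundle of rank $r$ and multidegree $\dd$, then
\begin{equation}\label{RR}
\chi(\ee\otimes\ff)=r\,\chi(\ff)+\sum_{i=1}^N r_i(\ff)\,d_i .
\end{equation}
Indeed, both sides are additive in $\ff$, so it suffices to consider the
structure sheaves of points and of components. For a point the formula is
clear, and for $E_i$ it is the definition of $d_i$. Taking $\ff=\oo$ gives
$\chi(\ee)=d$.

\subsection*{Line bundles}
The bundles $\ee$ and $\det\ee$ have the same multidegree. Every multidegree
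is attained by the line bundle of a divisor supported at smooth points, so
each $\Pic^{\dd}(E)$ is a torsor under $J$. For part (ii) we also need that
$J$ is the multiplicative group $\ko^\times$ for a Kodaira cycle, and the
additive group $\ko$ for the types II, III and IV; see \cite[\S7.5]{Liu}.

\section{Simplicity condition}\label{sec_simple}

In this section $\ee$ is a simple vector bundle of rank $r$ and
multidegree $\dd$.

\begin{lemma}\label{quot}
Let $\varphi\colon\ee\to\qq$ be an epimorphism of sheaves which is neither
zero nor injective. Then
\[
\chi(\qq)>\frac1r\sum_{i=1}^N r_i(\qq)\,d_i .
\]
\end{lemma}

\begin{proof}
For any $\psi\colon\qq\to\ee$, the endomorphism $\psi\varphi$ is a scalar and
is not injective. So it vanishes, and $\psi=0$. By \eqref{SD} we get
$H^1(\ee^\vee\otimes\qq)=0$. On the other hand,
$H^0(\ee^\vee\otimes\qq)$ contains $\varphi\ne0$. Thus
$\chi(\ee^\vee\otimes\qq)>0$, which is the claim by \eqref{RR}.
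\end{proof}

\begin{prop}\label{gen}
Assume that $\dd\ge0$ and $d\ge\max(r,2)$. Then $\ee$ is globally generated,
$H^1(\ee)=0$, and $d>r$.
\end{prop}

\begin{proof}
Let $x\in E$ be a closed point, possibly singular, with ideal sheaf $\ii$.
Since $h^0(\ii)=0$ and $\chi(\ii)=-1$, the space
$H^0(\ii^\vee)=\Hom(\ii,\oo)\cong H^1(\ii)^*$ has dimension one. It is
spanned by the inclusion $\iota\colon\ii\to\oo$, which is nonzero at the
generic point of every component.

We claim that $H^1(\ee\otimes\ii)=0$. The dual of this space is
$\Hom(\ee\otimes\ii,\oo)=\Hom(\ee,\ii^\vee)$. Suppose that
$\varphi\colon\ee\to\ii^\vee$ is nonzero, and let $\qq$ be its image. As
$h^0(\ee)\ge d\ge2$, the map $\varphi$ is not injective. Lemma~\ref{quot}
therefore gives
\begin{equation}\label{key}
1\ \ge\ h^0(\qq)\ \ge\ \chi(\qq)\ >\ \frac1r\sum_{i=1}^N r_i(\qq)\,d_i .
\end{equation}
The right-hand side is nonnegative, so $\qq$ has a nonzero section, that is,
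$\iota\in H^0(\qq)$. Then $r_i(\qq)\ge1$ for all $i$, and the right-hand side
of \eqref{key} is at least $d/r\ge1$. This contradiction proves the claim.

The sequence $0\to\ee\otimes\ii\to\ee\to\ee|_x\to0$ now shows that
$H^1(\ee)=0$ and that $H^0(\ee)\to\ee|_x$ is onto. Since $x$ is arbitrary,
the evaluation map $H^0(\ee)\otimes\oo\to\ee$ is surjective. Its source has
rank $h^0(\ee)=d$. If $d$ were equal to $r$, this map would be an
isomorphism, and $\ee$ would have degree zero. Hence $d>r$.
\end{proof}

\section{Reduction of the rank}\label{sec_red}

For a line bundle $\kl$, let $S(r,\kl)$ be the set of isomorphism classes of
simple bundles of rank $r$ with determinant isomorphic to $\kl$. Dualizing,
and tensoring by a line bundle $\mm$, give bijections
\begin{equation}\label{easy}
S(r,\kl)\cong S(r,\kl^\vee),\qquad
S(r,\kl)\cong S(r,\kl\otimes\mm^{\otimes r}).
\end{equation}
A third bijection changes the rank.

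\begin{prop}\label{kernel}
Let $\kl$ have multidegree $\dd\ge0$ and degree $d$, and let $0<r<d$. Then
\[
\ee\longmapsto\ee^\dagger:=\ker\big(H^0(\ee)\otimes\oo\to\ee\big)^\vee
\]
is a bijection $S(r,\kl)\to S(d-r,\kl)$.
\end{prop}

\begin{proof}
Let $\ee\in S(r,\kl)$ and $H=H^0(\ee)$. By Proposition~\ref{gen},
$\dim H=d$ and there are mutually dual exact sequences of vector bundles
\begin{gather}
0\lar\kk\lar H\otimes\oo\lar\ee\lar0,\label{ev}\\
0\lar\ee^\vee\lar H^*\otimes\oo\lar\ee^\dagger\lar0.\label{evdual}
\end{gather}
So $\ee^\dagger=\kk^\vee$ has rank $d-r$ and determinant $\kl$.

From \eqref{ev} we get $\Hom(\ee^\dagger,\oo)=H^0(\kk)=0$. By Serre duality
$H^1(\ee^\dagger)=0$, and thus $h^0(\ee^\dagger)=d$. Also
$H^0(\ee^\vee)\cong H^1(\ee)^*=0$. The map $H^*\to H^0(\ee^\dagger)$ is
therefore injective, and so bijective. This means that \eqref{evdual} is the
evaluation sequence of $\ee^\dagger$. In particular
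$\ee^{\dagger\dagger}\cong\ee$.

Next we show that $\ee^\dagger$ is simple. An endomorphism $f$ of
$\ee^\dagger$ acts on its space of sections $H^*$, and hence lifts to an
endomorphism $\tilde f$ of $H^*\otimes\oo$ preserving $\ee^\vee$. On the
simple bundle $\ee^\vee$ it acts by a scalar $c$. Then $\tilde f-c$ factors
through a morphism $\ee^\dagger\to H^*\otimes\oo$, which vanishes because
$\Hom(\ee^\dagger,\oo)=0$. Thus $\tilde f=c$ and $f=c$.

The hypotheses also hold with $d-r$ in place of $r$. So $\dagger$ maps each
of the two sets to the other, and these maps are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(i)}]
Let $\kl$ be a line bundle of multidegree $\dd$ and degree $d$. We must show
that $S(r,\kl)$ has one element if $\gcd(r,d)=1$, and is empty otherwise.
We use induction on $r$. For $r=1$ we have $S(1,\kl)=\{\kl\}$.

Let $r\ge2$. The replacements of $\kl$ in \eqref{easy} preserve $\gcd(r,d)$,
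so we may use them freely. Let $a_i,b_i\in\{0,\dots,r-1\}$ be the residues
of $d_i$ and $-d_i$ modulo $r$. Since $a_i+b_i\le r$ and $N\le3$, we have
$\sum a_i+\sum b_i\le3r$. Passing to $\kl^\vee$ if necessary, we may assume
that $\sum a_i<2r$. By a twist we make the multidegree equal to
$(a_1,\dots,a_N)$ if $\sum a_i\ge r$, and to $(a_1+r,a_2,\dots,a_N)$
otherwise. Now
\begin{equation}\label{normal}
\dd\ge0\qquad\text{and}\qquad r\le d<2r.
\end{equation}
If $d=r$, then $\gcd(r,d)>1$, and $S(r,\kl)$ is empty by
Proposition~\ref{gen}. If $d>r$, then $S(r,\kl)\cong S(d-r,\kl)$ by
Proposition~\ref{kernel}. As $0<d-r<r$ and $\gcd(d-r,d)=\gcd(r,d)$, the
induction hypothesis completes the proof.
\end{proof}

\section{Examples and remarks}\label{sec_exam}

Read backwards, the induction constructs each simple bundle from a line
bundle.

\begin{exam}
Let $E$ be of type I$_2$ or III, and take $r=9$, $\dd=(3,2)$, the case worked
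out with matrices in \cite{BDG}. Writing $\sim$ for a twist, we reduce the
data $(r;\dd)$ as follows:
\[
(9;3,2)\sim(9;12,2)\stackrel{\dagger}{\longmapsto}(5;12,2)\sim(5;7,2)
\stackrel{\dagger}{\longmapsto}(4;7,2)\sim(4;3,2)
\stackrel{\dagger}{\longmapsto}(1;3,2).
\]
Let $x\in E_1$ be a smooth point of $E$. The simple bundle of rank $9$ with
determinant $\kl\in\Pic^{(3,2)}(E)$ is
$\big((\kl^\dagger(x))^\dagger(x)\big)^\dagger(-x)$.
\end{exam}

\begin{remk}
Lemma~\ref{quot} and Propositions~\ref{gen} and~\ref{kernel} hold, with the
same proofs, on every connected reduced projective curve with trivial
dualizing sheaf. The bound $N\le3$ was used only to reach \eqref{normal}.
\end{remk}

\begin{remk}
Theorem~\ref{main} does not extend to all such curves. Let $X$ be a union of
$n\ge5$ general lines $X_1,\dots,X_n$ through a point
$s\in\mathbb P^{n-1}$. Its dualizing sheaf is trivial \cite{Smy}, and the
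validity of the theorem for concurrent lines is mentioned as open in
\cite[Section 2]{BH}. Suppose that $\ee$ is a simple bundle on $X$ of rank
$2$ and multidegree $(1,1,1,1,1,0,\dots,0)$. For $i\le5$ we have
$\chi(\ee^\vee|_{X_i})=1$, so there is a nonzero map $\ee\to\oo_{X_i}$. Let
$\qq$ be the image of $\ee$ in $\bigoplus_{i\le5}\oo_{X_i}$. A section of
$\qq$ is a $5$-tuple of constants lying in the image of the fiber $\ee|_s$.
Hence $h^0(\qq)\le2$, whereas Lemma~\ref{quot} gives $\chi(\qq)>5/2$. So no
such bundle exists, although $\gcd(2,5)=1$.
\end{remk}

\section{Properties of simple vector bundles}\label{sec_prop}

Throughout this section $\gcd(r,d)=1$.

\subsection{Tensor products}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(ii)}]
For $\mm\in J$ we have $\det(\ee\otimes\mm)\cong\det\ee\otimes\mm^{\otimes r}$.
By part (i), the action of $J$ on $\VB^s_E(r,\dd)$ is therefore identified
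with the action $\kl\mapsto\kl\otimes\mm^{\otimes r}$ on the $J$-torsor
$\Pic^{\dd}(E)$. Its stabilizers are $J[r]$, and its orbits are the cosets of
$rJ$. Let $r\ne0$ in $\ko$. Multiplication by $r$ on the group $J$ is then
surjective, whether $J$ is $\ko^\times$, $\ko$ or an elliptic curve. Its
kernel is cyclic of order $r$ for $J\cong\ko^\times$, and trivial for
$J\cong\ko$.
\end{proof}

\begin{remk}\label{charp}
Suppose that $\ko$ has characteristic $p$ and that $r=p^am$ with $a\ge1$ and
$p\nmid m$. On a Kodaira cycle the action is still transitive, but the
stabilizer has order $m$. For the types II, III and IV we have $rJ=0$, so $J$
acts trivially on the infinite set $\VB^s_E(r,\dd)$.
\end{remk}

\subsection{Morphisms}
The following statement from \cite{BDG} is another consequence of
Lemma~\ref{quot}.

\begin{prop}
Every nonzero morphism $\varphi\colon\ee\to\ee'$ between bundles in
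$\VB^s_E(r,\dd)$ is an isomorphism.
\end{prop}

\begin{proof}
Suppose that $\varphi$ is not injective, and let $\qq\subset\ee'$ be its
image. By Lemma~\ref{quot} and \eqref{RR},
$\chi(\ee'^\vee\otimes\qq)>0$. So $\ee'$ has a nonzero endomorphism with
image in $\qq$, which forces $\qq=\ee'$. But a surjection between bundles of
equal rank is injective, a contradiction. Thus $\varphi$ is injective. Its
cokernel has finite length $\chi(\ee')-\chi(\ee)=0$.
\end{proof}

\subsection{Families}

\begin{prop}
Let $T$ be a variety, and let $\kl$ be a line bundle on $E\times T$ whose
restrictions $\kl_t$ have multidegree $\dd$. Then there is a vector bundle
$\pp$ on $E\times T$ with $\pp_t\in S(r,\kl_t)$ for all $t\in T(\ko)$.
\end{prop}

\begin{proof}
We follow the induction of Section~\ref{sec_red}, starting with $\pp=\kl$
for $r=1$. The dualization and the twist depend only on $(r,\dd)$, so for
$r\ge2$ we may assume \eqref{normal}. Then $d>r$ by coprimality. Let $\pp'$
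be the family of rank $d-r$ given by induction, and let
$q\colon E\times T\to T$ be the projection. By Proposition~\ref{gen}, each
$\pp'_t$ is globally generated and has $H^1(\pp'_t)=0$. By cohomology and
base change \cite[III.12.11]{Har}, $q_*\pp'$ is locally free with fibers
$H^0(\pp'_t)$, and $q^*q_*\pp'\to\pp'$ is surjective. The dual $\pp$ of its
kernel satisfies $\pp_t\cong(\pp'_t)^\dagger\in S(r,\kl_t)$.
\end{proof}

Taking for $\kl$ a Poincar\'e bundle on $E\times\Pic^{\dd}(E)$, we obtain the
family announced in the introduction.

\end{document}
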